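\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}

\title[Short proofs for the least quadratic residue]{Short proofs of the Soundararajan--Vargas bounds\\ for the least quadratic residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\ell(n)$ for the first square-free integer $r>1$ that is coprime to $n$ and a square modulo $n$. Soundararajan and Vargas showed that the largest value of $\ell(n)$, over integers with $k$ odd prime factors, is $4^{k+O(k/\log k)}$. They also constructed moduli for which $\ell(n)$ is large in terms of $n$. We give short proofs of both theorems at full strength. Counting the squares in $\F_2[x]/(x^{2k})$ replaces their work with power sums and Newton's identities. One application of the Cauchy--Schwarz inequality replaces the explicit formula and the log-free zero density estimate.
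\end{abstract}

\maketitle

\section{Introduction}

\noindent For a positive integer $n$, let $\ell(n)$ be the smallest square-free integer $r>1$ whose class modulo $n$ is the square of a unit. Thus $\ell(7)=2$ and $\ell(15)=19$, while $\ell(n)\le 17$ if $n$ is a power of $2$. The three theorems below are due to Soundararajan and Vargas \cite{SV}. We give simpler proofs of the first two, and include the deduction of the third for completeness.

If $n$ has $k$ distinct odd prime factors, then the index of the squares in $(\mathbb Z/n\mathbb Z)^\times$ lies between $2^k$ and $2^{k+2}$. The first theorem says that in the worst case $\ell(n)$ is roughly the square of this index.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ with the following two properties. Every $n$ with $k\ge1$ distinct odd prime factors satisfies
\[
\ell(n)\le Ck^24^k .
\]
For every $k\ge2$, infinitely many products $n$ of $k$ distinct odd primes satisfy
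\[
\ell(n)\ge 4^{k-Ck/\log k}.
\]
\end{theorem}

The proof of the lower bound in \cite{SV} is modelled on BCH codes \cite{BRC,Hoc}. It matches primes with irreducible polynomials over $\F_2$, builds $k$ multiplicative functions from power sums of their roots, and analyses these through Newton's identities. We keep the matching, which is the central idea of \cite{SV}. The other two steps are replaced by a pair of observations: the units modulo $x^{2k}$ fall into $2^k$ square classes, and a polynomial of degree below $2k$ that is a square modulo $x^{2k}$ is itself a square.

The second theorem controls the size of the modulus.

\begin{theorem}\label{thm2}
For each $\Delta\ge10$ there is an odd square-free integer $n$ with
\[
\log n\le C\log\Delta\,(\log\log\Delta)^2
\]
such that every fundamental discriminant $D$ with $1<|D|\le\Delta$ has $(\frac Dp)=-1$ for at least one prime $p\mid n$. Here $C$ is an absolute constant. Under the Generalized Riemann Hypothesis (GRH), one can arrange that
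\[
\log n\le\Big(\frac{2}{\log2}+o(1)\Big)\log\Delta\,\log\log\Delta
\qquad(\Delta\to\infty).
\]
\end{theorem}

Such an $n$ has $\ell(n)>\Delta/4$, as one sees by considering the discriminant of $\mathbb Q(\sqrt{\ell(n)})$.

In \cite{SV} the unconditional bound is reached by sorting the discriminants according to the zeros of $L(s,\chi_D)$. The explicit formula and the Hadamard factorization show which range of primes suits each class, and a log-free zero density estimate bounds the size of the class. We also use several ranges of primes, but we sort the discriminants directly by the property that is needed, namely that a quarter of the primes in a given range are inert. The exceptions can then be counted using only the periodicity of characters and Chebyshev's bound (Lemma \ref{lem:few}). This count is not log-free. However, the loss matters only for a last set of $(\log\Delta)^2$ discriminants, and for those we sample integers instead of primes.

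The method of Lemma \ref{lem:few} is classical. It descends from Linnik's theorem on the least non-residue \cite{Lin}, and the mean square that it uses is a crude form of the large sieve for real characters, as in Elliott \cite{Ell}. See \cite{BBLMR} for a combinatorial proof of Linnik's theorem, and \cite{LW} and \cite[\S3.4]{MT} for related counts of exceptional characters. We also note that the zero-free half-plane $\operatorname{Re}s>7/8$ of the recent preprint \cite{QRH} can stand in for GRH in the conditional argument. That gives the sharper unconditional bound $\log n\ll\log\Delta\log\log\Delta$, but it rests on a far deeper theorem, and we make no use of it.

The third theorem is an application to binary quadratic forms $ax^2+bxy+cy^2$, prompted by work of Green and Soundararajan \cite{GS}. By a \emph{form} we always mean one with $\gcd(a,b,c)=1$ whose discriminant $b^2-4ac$ is not a square.

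\begin{theorem}\label{thm3}
The following hold for large $N$.

1. The indefinite forms of discriminant at most
\[
\exp\Big((\log4+o(1))\frac{\log N}{\log\log N}\Big)
\]
together represent all of $1,\ldots,N$.

2. Under GRH, so do the positive definite forms whose discriminants obey the same bound in absolute value.

3. For some constant $c_0>0$, the forms with discriminant at most $\exp(c_0\log N/(\log\log N)^2)$ in absolute value together miss one of $1,\ldots,N$. Under GRH, this bound may be raised to $\exp((\frac{\log2}{2}-\epsilon)\log N/\log\log N)$ for any fixed $\epsilon>0$.
\end{theorem}

Apart from basic properties of characters, the unconditional proofs use only quadratic reciprocity, Dirichlet's theorem on primes in progressions, and the elementary estimates
\begin{equation}\label{eq:elem}
\pi(y)\asymp\frac{y}{\log y},\qquad
\frac{\varphi(q)}{q}\gg\frac1{\log\log q},\qquad
\omega(q)\le(1+o(1))\frac{\log q}{\log\log q}
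\end{equation}
for $y\ge2$ and $q\ge3$, where $\omega(q)$ counts the distinct prime factors of $q$ (see \cite[Chapter 2]{MV}). GRH enters only through the estimate \cite[Theorem 13.7]{MV}
\begin{equation}\label{eq:grh}
\sum_{p\le y}\chi(p)=E(\chi)\operatorname{li}(y)+O\big(y^{1/2}\log(qy)\big)\qquad(y\ge2)
\end{equation}
for characters $\chi\bmod q$, where $E(\chi)$ is $1$ if $\chi$ is principal and $0$ otherwise.

\section{Proof of Theorem \ref{thm1}}

\noindent For the upper bound we use the pigeonhole argument of \cite{SV}. There are at most $2^{k+2}$ square classes of units modulo $n$, and at most $k+1$ primes divide $n$. Hence two of the first $2^{k+2}+k+2$ primes are units in the same class. Both are $\ll k2^k$ by \eqref{eq:elem}, and their product is square-free and a square modulo $n$.

The lower bound rests on the following statement, which is Proposition 2.1 of \cite{SV} and is proved afresh below.

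\begin{prop}\label{prop}
Let $k\ge2$. One can choose completely multiplicative functions $f_1,\ldots,f_k:\mathbb N\to\{\pm1\}$ so that every square-free $r>1$ with $f_1(r)=\cdots=f_k(r)=1$ is at least $4^{k-Ck/\log k}$, where $C>0$ is absolute.
\end{prop}

Granting this, choose distinct primes $q_1,\ldots,q_k>4^k$ as follows: $q_j\equiv1$ or $5\bmod 8$ according as $f_j(2)=1$ or $-1$, and $(\frac{q_j}{p})=f_j(p)$ for all odd primes $p\le4^k$. Dirichlet's theorem provides infinitely many choices. By reciprocity, $(\frac r{q_j})=f_j(r)$ for all $1\le r\le4^k$. So for $n=q_1\cdots q_k$, either $\ell(n)>4^k$ or every $f_j$ equals $1$ at $\ell(n)$. The lower bound holds in both cases.

\begin{proof}[Proof of Proposition \ref{prop}]
Let $U$ be the group of units of $\F_2[x]/(x^{2k})$. Its elements are represented by the $2^{2k-1}$ polynomials of degree below $2k$ with constant term $1$. Since $F(x)^2=F(x^2)$ in $\F_2[x]$, the subgroup $U^2$ of squares consists of the $2^{k-1}$ representatives that involve only even powers of $x$. Therefore $U/U^2\cong\{\pm1\}^k$, and
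\begin{equation}\label{eq:square}
\text{a polynomial of degree below $2k$ lying in $U^2$ is a square in $\F_2[x]$.}
\end{equation}

List the irreducible polynomials other than $x$ in order of degree, and label them $Q_2,Q_3,Q_5,\ldots$ by the successive primes. At least $(2^d-1)/d$ of them have degree at most $d$, because every non-zero element of $\F_{2^d}$ is a root of one such polynomial. If $d=\lfloor\log_2(Ap)\rfloor$ with $A$ a large absolute constant, then $(2^d-1)/d\ge\pi(p)$ by \eqref{eq:elem}. Hence $2^{\deg Q_p}\le Ap$ for every prime $p$.

Extend $p\mapsto Q_p$ to a completely multiplicative map $r\mapsto Q_r$, and let $(f_1(r),\ldots,f_k(r))$ be the image of $Q_r$ in $U/U^2\cong\{\pm1\}^k$. Suppose that $r>1$ is square-free and that this image is trivial. As $Q_r$ is a non-empty product of distinct irreducibles, it is not a square, and \eqref{eq:square} forces $\deg Q_r\ge2k$. Thus
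\begin{equation}\label{eq:loss}
4^k\le2^{\deg Q_r}\le A^{\omega(r)}r .
\end{equation}
We may assume that $r\le4^k$. Then $\omega(r)\ll k/\log k$ by \eqref{eq:elem}, and the proposition follows.
\end{proof}

On reversing the order of coefficients, the characters of $U$ become the short interval characters of Hayes \cite{Hay}, to which Soundararajan and Vargas relate their power sums. So our functions are of the same kind as theirs, and the saving comes from never having to write them down. The fact that a polynomial in $x^2$ is a square also underlies the distance bound for binary Goppa codes \cite{Gop}.

\section{Proof of Theorem \ref{thm2}}

\noindent An integer that works for $\Delta$ works for all smaller values, so we may take $\Delta$ to be large. Put $L=\log\Delta$, and let $\cD$ be the set of fundamental discriminants with $1<|D|\le\Delta$, so that $|\cD|\le2\Delta$. The symbols $\chi_D=(\frac D\cdot)$ are distinct real primitive characters, of conductor $|D|$. Each $D\in\cD$ has at most $L$ odd prime factors.

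Say that $n$ \emph{detects} $D$ if $\chi_D(p)=-1$ for some prime $p\mid n$. It is enough to find an odd $n$ of the stated size that detects every $D\in\cD$, since repeated prime factors may then be removed. We build $n$ by random sampling and a union bound, a device familiar from Adleman \cite{Adl}. The next lemma plays the part of \cite[Lemma 3.1]{SV}.

\begin{lemma}\label{lem:cover}
Let $M,y\ge1$ and $0<\delta<1$. Let $\cE\subset\cD$ have at most $M$ elements, and let $\cS$ be a set of odd integers in $[1,y]$. Suppose that, for each $D\in\cE$, more than $\delta|\cS|$ of the $m\in\cS$ have $\chi_D(m)=-1$. Then some odd $n$ with
\[
\log n\le\Big(1+\frac{\log M}{|\log(1-\delta)|}\Big)\log y
\]
detects every $D\in\cE$.
\end{lemma}

\begin{proof}
If $\cE$ is empty, take $n=1$. Otherwise let $t=1+\lfloor\log M/|\log(1-\delta)|\rfloor$, and let $n$ be the product of $t$ independent uniformly random elements of $\cS$. If one of these has $\chi_D(m)=-1$, then $n$ detects $D$. So the probability that some $D\in\cE$ goes undetected is at most $M(1-\delta)^t<1$.
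\end{proof}

The conditional bound follows at once. Let $\cS$ consist of the odd primes up to $y=L^2(\log L)^4$, so that $|\cS|\asymp L^2(\log L)^3$. By \eqref{eq:grh}, the sum of $\chi_D$ over $\cS$ is $O(L^2(\log L)^2)$, and at most $L$ of its terms vanish. Thus Lemma \ref{lem:cover} applies to all of $\cD$ with $M=2\Delta$ and $\delta=\frac12-o(1)$. It gives $\log n\le(2/\log2+o(1))L\log L$.

We now drop GRH. For an integer $u\ge1$, call $D$ \emph{$u$-good} if $\chi_D(p)=-1$ for more than a quarter of the odd primes $p\le\Delta^{3/u}$. If $u>3L$ there are no such primes, and no $D$ is $u$-good.

\begin{lemma}\label{lem:few}
Let $\Delta$ be large. For every integer $u\ge1$, at most $L^{2u}$ elements of $\cD$ fail to be $u$-good.
\end{lemma}

\begin{proof}
Put $y=\Delta^{3/u}$. If $y<L^2$, then $L^{2u}>\Delta^3$ and there is nothing to prove. So let $y\ge L^2$. By \eqref{eq:elem}, the number $P$ of odd primes up to $y$ satisfies $P\gg y/\log y$ and $P\ge6L$. All sums over primes in this proof run over these $P$ primes.

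Let $\cE$ be the set of $D\in\cD$ that are not $u$-good, and put $M=|\cE|$ and $T(m)=\sum_{D\in\cE}\chi_D(m)$. For $D\ne D'$ the character $\chi_D\chi_{D'}$ is non-principal with modulus at most $\Delta^2$, so its partial sums are at most $\Delta^2$ in size. Expanding the square gives
\begin{equation}\label{eq:mean}
\sum_{m\le\Delta^3}T(m)^2\le M\Delta^3+M^2\Delta^2\le3M\Delta^3=3My^u .
\end{equation}
On the other hand, each $D\in\cE$ has $\sum_p\chi_D(p)\ge P/2-L\ge P/3$, and so
\[
M\Big(\frac P3\Big)^u\le\sum_{D\in\cE}\Big(\sum_p\chi_D(p)\Big)^u=\sum_{p_1,\ldots,p_u}T(p_1\cdots p_u).
\]
The $P^u$ products on the right are at most $\Delta^3$, and no integer occurs among them more than $u!\le u^u$ times. By the Cauchy--Schwarz inequality and \eqref{eq:mean},
\[
M^2\Big(\frac P3\Big)^{2u}\le P^u\cdot u^u\cdot3My^u,
\qquad\text{whence}\qquad
M\le\Big(\frac{27uy}{P}\Big)^u .
\]
Finally $uy/P\ll u\log y=3L$, with an absolute implied constant. Hence $27uy/P\le L^2$ for large $\Delta$.
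\end{proof}

To finish, let $u$ run over the powers of two in $[1,3L]$, and let $\cE_u$ be the set of $D\in\cD$ that are $u$-good but not $2u$-good. Let $\cE_0$ be the set of those that are not $1$-good. These sets cover $\cD$: if $D$ is $1$-good, consider the largest power of two $u$ for which it is $u$-good.

By Lemma \ref{lem:few} we have $|\cE_u|\le L^{4u}$. Apply Lemma \ref{lem:cover} with $\delta=\frac14$, taking for $\cS$ the odd primes up to $\Delta^{3/u}$. We obtain an odd $n_u$ that detects every element of $\cE_u$, with
\begin{equation}\label{eq:scale}
\log n_u\ll(u\log L)\cdot\frac{L}{u}=L\log L .
\end{equation}

The set $\cE_0$ has at most $L^2$ elements, and here we take for $\cS$ all odd integers in $[1,2\Delta]$. The character modulo $2|D|$ induced by $\chi_D$ is non-principal, so it equals $-1$ exactly $\varphi(2|D|)/2$ times in each period. The interval $[1,2\Delta]$ contains $\lfloor\Delta/|D|\rfloor\ge\Delta/(2|D|)$ full periods. By \eqref{eq:elem}, it follows that $\chi_D(m)=-1$ for $\gg\Delta/\log L$ elements $m\in\cS$. Lemma \ref{lem:cover}, with $\delta\asymp1/\log L$, now gives an odd $n_0$ that detects every element of $\cE_0$, with $\log n_0\ll L(\log L)^2$.

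The odd integer $n=n_0\prod_un_u$ detects every $D\in\cD$. There are $O(\log L)$ values of $u$, so $\log n\ll L(\log L)^2$, as required.

\section{Binary quadratic forms: Proof of Theorem \ref{thm3}}

\noindent This deduction follows \cite[\S4]{SV}, with the necessary facts about forms verified directly. Suppose that a non-square integer $D$ is coprime to $4n$ and a square modulo $4n$, say $D=b^2-4nc$. Then $nx^2+bxy+cy^2$ has discriminant $D$ and represents $n$. Its coefficients are coprime because $\gcd(D,n)=1$, and it is positive definite if $D<0$. Put $K=\max_{n\le N}\omega(n)$, so that $K\le(1+o(1))\log N/\log\log N$ by \eqref{eq:elem}.

For the first part, take $D=\ell(4n)$, which is $\ll K^24^K$ by Theorem \ref{thm1} (and at most $17$ if $n$ is a power of $2$).

For the third part, let $\Delta$ be either of the stated bounds, with $c_0=1/C$. Theorem \ref{thm2} supplies an odd square-free $n\le N$ that detects every $D\in\cD$. Suppose that $n=ax^2+bxy+cy^2$ for a form whose discriminant is at most $\Delta$ in absolute value. Write this discriminant as $Dt^2$ with $D\in\cD$, and choose $p\mid n$ with $(\frac Dp)=-1$. One of $a$, $c$, $a+b+c$ is prime to $p$, so after a unimodular change of variables we may assume that $p\nmid a$. Now
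\[
4an=(2ax+by)^2-D(ty)^2 .
\]
Since $D$ is a non-residue modulo $p$, both $2ax+by$ and $ty$ are multiples of $p$. Then $p^2\mid n$, a contradiction.

For the second part, we seek $D=-q$ with $q$ a prime not exceeding $\Delta=4^K(\log N)^5$. There are at most $2^{K+2}$ real characters $\chi\bmod4n$, and their sum vanishes except at the squares of units. By \eqref{eq:grh},
\[
\sum_{q\le\Delta}\sum_{\chi}\chi(-q)
=\operatorname{li}(\Delta)+O\big(2^K\Delta^{1/2}\log N\big)
=\operatorname{li}(\Delta)+O\big(\Delta(\log N)^{-3/2}\big).
\]
This is positive for large $N$, since $\operatorname{li}(\Delta)\gg\Delta/\log N$. Hence a suitable $q$ exists.

\section{Further questions}

\noindent The term $Ck/\log k$ in Theorem \ref{thm1} comes entirely from the factor $A^{\omega(r)}$ in \eqref{eq:loss}, that is, from the imperfect match between primes and polynomials. Are there, for every $k$, moduli with $k$ odd prime factors and $\ell(n)\gg4^k$?

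In Theorem \ref{thm2}, the bound \eqref{eq:scale} shows that each of the $O(\log\log\Delta)$ ranges of primes costs about as much as the whole conditional construction. It would be interesting to reach $\log n\ll\log\Delta\log\log\Delta$ by an argument as elementary as the one above, without a zero-free half-plane.

\end{document}
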